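\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\pt}[1]{{[\![#1]\!]}}
\newcommand{\calD}{\mathcal D}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Case}[1]{\medskip\noindent\textsc{Case #1:}}

\begin{document}

\title{A direct solution of the Hurwitz problem\\ with a length-2 partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Baroni and Petronio, building on a theorem of Pakovich in genus $0$, listed the exceptional candidate branch data over the sphere in which some partition has two entries. We give a short self-contained proof of the whole classification, including the part due to Pakovich. For three branching points we first draw the curves that separate the two regions of the desired dessin d'enfant, and then we fill in each side by means of a single lemma, valid in every genus. The exceptional data appear as the cases in which some elementary counting conditions cannot be met. The proof uses neither induction on the genus nor computer calculations.
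\end{abstract}

\noindent
Let $f$ be a degree-$d$ branched cover of the sphere $S$ by the closed connected orientable surface $g\cdot T$ of genus $g$. Over each of the $n$ branching points, the local degrees of $f$ give a partition $\pi_j$ of $d$ which is \emph{non-trivial}, meaning that some entry exceeds $1$. Writing $\ell(\pi)$ for the number of entries of $\pi$ and $v(\pi)=d-\ell(\pi)$, we have the Riemann-Hurwitz relation
\begin{equation}\label{RH}
v(\pi_1)+\ldots+v(\pi_n)=2(d+g-1).
\end{equation}
Any symbol $(g\cdot T,S,d,n;\pi_1,\ldots,\pi_n)$ with $g\geqslant0$ and with non-trivial partitions obeying~(\ref{RH}) is a \emph{candidate branch datum}; the order of the partitions is immaterial. It is called \emph{realizable} or \emph{exceptional} according to whether or not it comes from some $f$. The \emph{Hurwitz existence problem}~\cite{Hur} asks to tell the two kinds apart. This note gives a new proof of its solution when some $\pi_j$ has length $2$.

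\paragraph{Notation}
As in~\cite{BP}, partitions are enclosed in double brackets, and $0\cdot T=S$, $1\cdot T=T$. Exponents denote repetitions, so $\pt{1^2,3}=\pt{1,1,3}$. For even $d$ we set $\omega=\pt{2^{d/2}}$. A partition $\pt{h^k}$ with $h,k\geqslant2$ is called \emph{uniform}. Permutations are composed from right to left.

\paragraph{Earlier results}
Data containing $\pt d$ are realizable, by Thom~\cite{Thom} in genus $0$ and by Edmonds, Kulkarni and Stong~\cite{EKS} in general. Data containing $\pt{s,d-s}$ were classified for $s=1$ in~\cite{EKS}, for $s=2$ and $n=3$ by Pervova and Petronio~\cite{PP2}, and for $g=0$ by Pakovich~\cite{Pako}. The complete answer, Theorem~\ref{main:thm} below, is due to Baroni and Petronio~\cite{BP}.

Their proof takes Pakovich's theorem as the base of an induction on the genus. The inductive step uses four topological moves, and each time a move lands on an exceptional datum another one has to be found. An induction on $n$ follows. Small degrees (up to $16$ or $20$) are settled by machine with the method of Zheng~\cite{Zh}, although the authors point out that this could also be done by hand.

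\paragraph{The present proof}
From the literature we need only the classical translations of the problem into dessins and into permutations (Propositions~\ref{dessin:prop} and~\ref{monodromy:prop}). Our main tool is Lemma~\ref{completion:lem}, which says when the loose half-edges of an unfinished dessin can be paired so as to leave one region. It reduces the construction of a dessin with two regions to a count. A distinction of cases remains, as the thirteen items of the statement suggest, and three small data are realized by explicit permutations.

\paragraph{Sources of the ideas}
In genus $0$, the idea of placing vertices of large valence on a circuit and distributing branches between its two sides by a subset-sum argument is Pakovich's~\cite{Pako}. Lemma~\ref{completion:lem} extends a known fact on factorizations of a long cycle (\cite{Boc} and \cite[Corollary~4.4]{EKS}); its proof combines the familiar switching of two edges of a graph with a minimality argument. Lemma~\ref{fusion:lem} is Chapuy's gluing operation~\cite{Cha}, which also underlies the move $T_1$ of~\cite{BP}. Lowering $n$ by multiplying two permutations is the method of~\cite{EKS} and~\cite{BP}, and the freedom in the choice of the product has recently been exploited, by means of forests, in~\cite{LSXYZ}.

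\medskip

Sections~\ref{dessins:sec} and~\ref{monodromy:sec} contain the tools. Section~\ref{statement:sec} states the classification and shows that the listed data are exceptional. All the other data are realized in Section~\ref{three:sec} for $n=3$ and in Section~\ref{more:sec} for $n\geqslant4$.

\section{Partial dessins d'enfant and their completion}\label{dessins:sec}

\begin{defn}
A \emph{partial dessin} consists of $d$ black and $d$ white \emph{half-edges}, a colour-preserving permutation $\rho$ of them, and an involution $\iota$ each of whose $2$-cycles contains both colours. The cycles of $\rho$ are the \emph{vertices}, the $2$-cycles of $\iota$ are the \emph{edges}, the fixed points of $\iota$ are the \emph{stubs}, and the cycles of $\rho\iota$ are the \emph{regions}. If there are no stubs, the \emph{length} of a region is half its cardinality. A \emph{dessin} is a connected partial dessin without stubs.
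\end{defn}

Geometrically this is a bipartite ribbon graph, the regions are its boundary components, and each stub sticks out into one region. The valence of a vertex includes its stubs, and a \emph{leaf} is a vertex of valence $1$. A vertex is \emph{incident} to the regions that contain its half-edges. The next fact is classical, see~\cite{LZ}.

\begin{prop}\label{dessin:prop}
A candidate branch datum $(g\cdot T,S,d,3;\lambda,\mu,\nu)$ is realizable if and only if some dessin has black valences $\lambda$, white valences $\mu$, and region lengths $\nu$.
\end{prop}

\paragraph{Switches}
To \emph{switch} two edges $\{x,y\}$ and $\{x',y'\}$, with $x,x'$ black, is to replace them by $\{x,y'\}$ and $\{x',y\}$. This multiplies $\rho\iota$ on the right by $(x,x')(y,y')$. Recall that multiplication by $(x,x')$ merges the cycles of $x$ and $x'$ if they are distinct, and otherwise splits their common cycle in two, separating $x$ from $x'$. We note that:
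\begin{itemize}
\item[(S1)] Switching a non-separating edge with an edge of another connected component unites the two components;
\item[(S2)] A connected graph stays connected after a switch if $y$ and $y'$ end up in the same region, for then the two new edges lie in one component.
\end{itemize}
None of this requires $\rho$ to preserve the colours.

\paragraph{Completion}
The stubs in a region are cyclically ordered. A set of regions is \emph{alternating} if it contains stubs and each of them is followed, in its region, by a stub of the other colour. In particular, a set that includes the region of an isolated vertex is not alternating.

\begin{lemma}\label{completion:lem}
Consider $r\geqslant1$ regions of a partial dessin, each containing a stub, with $N$ black and $N$ white stubs in total. Suppose that they do not form an alternating set and that $N+1-r$ is even and non-negative. Then these stubs can be paired into $N$ edges so that the $r$ regions become a single one.
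\end{lemma}

\begin{proof}
Let $\sigma$ send each of the $2N$ stubs to the next one in its region, and let $\kappa$ be an involution pairing the black ones with the white ones. The regions that replace the given ones correspond to the cycles of $\sigma\kappa$. Comparing signs, their number is congruent to $r+N$ modulo $2$, so it is odd. View $(\sigma,\kappa)$ as a ribbon graph with $r$ vertices and $N\geqslant r-1$ edges. If it is disconnected then it is not a forest, so by (S1) it can be made connected. Among the $\kappa$'s for which it is connected, choose one that minimizes the number of cycles of $\sigma\kappa$, and suppose that this number is at least $3$.

Form a directed graph $G$ whose nodes are the cycles of $\sigma\kappa$, with an arrow for each pair of $\kappa$, going from the cycle of the black stub to that of the white one. Then $G$ is connected, and for distinct nodes $A,B,C$ it contains
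\begin{itemize}
\item[(i)] no path $A\to B\to C$;
\item[(ii)] no loop at $A$ together with an arrow $B\to C$.
\end{itemize}
Indeed, in either case switching the two edges would merge $A,B,C$ into one cycle, and connectedness would be preserved by (S2).

By hypothesis there is a stub $z$ of the same colour as $\sigma(z)$. Then $\kappa(z)$ and $\sigma(z)$ have different colours and belong to the same cycle $Z$ of $\sigma\kappa$, so there are arrows $A\to Z\to B$. If there were no loop at $Z$, then $A=B$ by (i), and an arrow joining $A$ or $Z$ with a third node, in either direction, would violate (i). So there is a loop $\{x,y\}$ at $Z$, and by (ii) every other node is adjacent to $Z$. Take two other nodes $B$ and $C$. By (i), up to exchanging the colours, there are arrows $Z\to B$ and $Z\to C$.

Switch the loop with an edge $\{x',y'\}$ that gives $Z\to B$. The factor $(x,x')$ splits $Z$ in two, and $(y,y')$ merges one of the pieces with $B$. Call $D$ the merged cycle and $E$ the other piece. The number of cycles is unchanged and $y,y'\in D$, so the new pairing is again connected and minimal, and it satisfies (i) and (ii). But the two new edges give a loop at $D$ and an arrow $E\to D$, while $Z\to C$ has become either $D\to C$, against (i), or $E\to C$, against (ii).
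\end{proof}

Applying the lemma to a partial dessin without edges we get:

\begin{cor}\label{oneregion:cor}
If $\lambda,\mu$ are partitions of $d$ and $d+1-\ell(\lambda)-\ell(\mu)$ is even and non-negative, there is a dessin with valences $\lambda,\mu$ and one region.
\end{cor}

\paragraph{Layouts}
Fix a candidate branch datum $\calD=(g\cdot T,S,d,3;\lambda,\mu,\pt{s,t})$. Relation~(\ref{RH}) becomes
\begin{equation}\label{RH3}
\ell(\lambda)+\ell(\mu)=d-2g.
\end{equation}
Start with isolated black and white vertices of valences $\lambda$ and $\mu$. Choose $m$ non-leaves of each colour and join them into $c\in\{1,2\}$ disjoint circuits, along which the colours alternate (two parallel edges count as a circuit). The other vertices are called \emph{free}. Each circuit has two regions, of which we call one \emph{inner} and the other \emph{outer}. A vertex of valence $a$ on a circuit retains $a-2$ stubs, and by choosing its cyclic order we can make each of them inner or outer at will. Finally, we declare each free vertex, together with its region and its stubs, to be inner or outer. The result is a \emph{layout}. Its two \emph{sides} are the set of inner regions and the set of outer regions.

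\begin{prop}\label{layout:prop}
Suppose that a layout satisfies the following, where $N=s-m$:
\begin{itemize}
\item[(a)] There are exactly $N$ inner stubs of each colour;
\item[(b)] The number $\delta=N-\#\{\text{inner free vertices}\}$ satisfies $0\leqslant\delta\leqslant2g$, and $c=1$ if $\delta$ is even, $c=2$ if $\delta$ is odd;
\item[(c)] If a side contains stubs, then every circuit has a stub on that side;
\item[(d)] There is a free vertex, or neither side is alternating.
\end{itemize}
Then $\calD$ is realized by a dessin in which all the vertices of the circuits are incident to both regions.
\end{prop}

\begin{proof}
There are $N'=t-m$ outer stubs of each colour, and $d-2g-2m$ free vertices in all, so the outer analogue of $\delta$ is $2g-\delta$. Hence the conditions are symmetric in the two sides.

We first arrange that neither side is alternating. By (d) we may assume that there is a free vertex, say an outer one, so that only the inner side can be alternating. If it is, it has no free vertices, so $N=\delta\neq c$ by (b). By (c) each circuit has an inner stub of each colour. Therefore $N>c$, and some circuit has at least two inner stubs of each colour. By (c) it also has an outer stub $z$, say a black one. The inner white stubs cut this circuit into at least two arcs, each with one inner black stub. Make $z$ inner, and make outer the inner black stub of an arc that does not contain $z$. Now two inner white stubs are consecutive, and (a), (b), (c) still hold.

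If $N=0$, then $\delta=0$ and $c=1$, so the inner side is a single region. If $N>0$, it consists of $r=c+N-\delta$ regions, each containing a stub, and $N+1-r=\delta+1-c$ is even and non-negative, so Lemma~\ref{completion:lem} turns it into a single region. This region contains the $2N$ former stubs and one half of each of the $2m$ edges of the circuits, so its length is $s$. In the same way the outer side becomes a region of length $t$. The two regions share an edge, so the result is connected.
\end{proof}

\paragraph{Fusion of vertices}
The next operation will take care of large valences.

\begin{lemma}\label{fusion:lem}
Three white vertices of a dessin that are incident to a common region can be fused into one vertex, whose valence is the sum of theirs, without changing the lengths of the regions.
\end{lemma}

\begin{proof}
Choose a half-edge of each vertex in that region, and replace $\rho$ by $\tau\rho$, where $\tau$ is a $3$-cycle on these half-edges. Both choices of $\tau$ merge the three vertices. One of them splits the region in three, and the other leaves it a single cycle.
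\end{proof}

\section{Monodromy and the merging of two partitions}\label{monodromy:sec}

The second classical fact we use goes back to~\cite{Hur}.

\begin{prop}\label{monodromy:prop}
A candidate branch datum $(g\cdot T,S,d,n;\pi_1,\ldots,\pi_n)$ is realizable if and only if there are $\theta_1,\ldots,\theta_n\in\Sym_d$, of cycle types $\pi_1,\ldots,\pi_n$, that generate a transitive group and have trivial product.
\end{prop}

Call $\pi$ a \emph{product} of $\lambda$ and $\mu$ if it is the cycle type of $\alpha\beta$ for some $\alpha,\beta\in\Sym_d$ of types $\lambda,\mu$. Equivalently, $\pi$ lists the region lengths of a possibly disconnected partial dessin without stubs and with valences $\lambda,\mu$; here $\alpha$ and $\beta$ rotate the edges around their black and white ends. Apart from the non-uniformity in (iii), the next statement is contained in~\cite[Section~4]{EKS}.

\begin{prop}\label{product:prop}
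Two non-trivial partitions $\lambda,\mu$ of $d\geqslant3$ have a product $\pi$ as follows:
\begin{itemize}
\item[(i)] If $\lambda=\mu=\omega$, then $\pi=\pt{d/2,d/2}$;
\item[(ii)] If $v(\lambda)+v(\mu)\geqslant d-1$ and (i) does not apply, then $\pi$ is $\pt d$ or $\pt{1,d-1}$;
\item[(iii)] If $v(\lambda)+v(\mu)\leqslant d-2$, then $\pi$ is not uniform and $v(\pi)=v(\lambda)+v(\mu)$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), take one circuit through all the vertices.

For (ii), use Corollary~\ref{oneregion:cor} if $v(\lambda)+v(\mu)\equiv d-1\pmod2$. Otherwise~(\ref{RH3}) holds for some $g\geqslant0$, and since $\lambda,\mu$ are not both $\omega$ some valence is at least $3$. Apply Proposition~\ref{layout:prop} with $s=m=1$, a vertex of largest valence of each colour on the circuit, and everything outer. Condition (d) holds because, if no vertex is free, then $\lambda=\mu=\pt d$ with $d$ even, so each vertex has at least two stubs.

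For (iii), pair all the half-edges so as to minimize the number of components. There are $d$ edges and $\ell(\lambda)+\ell(\mu)\geqslant d+2$ vertices, so the graph is disconnected, and by (S1) it is a forest. Each of its $\ell(\lambda)+\ell(\mu)-d$ trees has one region, whose length is the number of its edges. This gives the value of $v(\pi)$. Suppose that all the trees have $h$ edges, and for an edge $e$ let $i(e)$ count the edges of its tree that lie beyond its black end. Switching edges $e,e'$ of different trees produces two trees with $h\pm(i(e)-i(e'))$ edges, so we are done unless $i$ is constant. In that case an edge ending at a leaf shows that the constant is $0$ or $h-1$. Then all the black or all the white vertices are leaves, contrary to non-triviality.
\end{proof}

\paragraph{Merging}
Let $\calD$ be a candidate branch datum with $\ell(\pi_n)=2$. Non-triviality gives $d\geqslant3$, and~(\ref{RH}) reads $v(\pi_1)+\ldots+v(\pi_{n-1})=d+2g$, so $n\geqslant3$. For $n\geqslant4$, to \emph{merge} two of $\pi_1,\ldots,\pi_{n-1}$ is to replace them by the product $\pi$ of Proposition~\ref{product:prop}.

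The result is a candidate branch datum, for a suitable genus. In fact $\pi$ is non-trivial, and the sum above keeps its parity, by comparison of signs. In case (iii) the sum is unchanged. In cases (i) and (ii) it is at least $(d-2)+1$, hence at least $d$.

Whenever two partitions are replaced by a product of theirs, a realization of the new datum gives one of the old, by factoring one permutation in Proposition~\ref{monodromy:prop}. In particular, \emph{merging turns exceptional data into exceptional data}.

\section{Statement and obstructions}\label{statement:sec}

We keep the numbering of~\cite{BP}.

\begin{thm}[Pakovich, Baroni--Petronio]\label{main:thm}
Up to the order of the partitions, the exceptional candidate branch data $(g\cdot T,S,d,n;\pi_1,\ldots,\pi_n)$ with $\ell(\pi_n)=2$ are precisely:
\begin{enumerate}
\item[(1)] $(S,S,12,3;\pt{2^6},\pt{1^3,3^3},\pt{6,6})$;
\item[(2)] $(S,S,2k,3;\pt{2^k},\pt{2^k},\pt{s,2k-s})$, $k\geqslant2$, $s\neq k$;
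\item[(3)] $(S,S,2k,3;\pt{2^k},\pt{1,2^{k-2},3},\pt{k,k})$, $k\geqslant2$;
\item[(4)] $(S,S,4k+2,3;\pt{2^{2k+1}},\pt{1^{2k-1},k+1,k+2},\pt{2k+1,2k+1})$, $k\geqslant1$;
\item[(5)] $(S,S,4k,3;\pt{2^{2k}},\pt{1^{2k-2},k+1,k+1},\pt{2k-1,2k+1})$, $k\geqslant2$;
\item[(6)] $(S,S,kh,3;\pt{h^k},\pt{1^{kh-k-1},k+1},\pt{jh,(k-j)h})$, $h,k\geqslant2$, $0<j<k$;
\item[(7)] $(T,S,6,3;\pt{3,3},\pt{3,3},\pt{2,4})$;
\item[(8)] $(T,S,8,3;\pt{2^4},\pt{4,4},\pt{3,5})$;
\item[(9)] $(T,S,12,3;\pt{2^6},\pt{3^4},\pt{5,7})$;
\item[(10)] $(T,S,16,3;\pt{2^8},\pt{1,3^5},\pt{8,8})$;
\item[(11)] $(T,S,2k,3;\pt{2^k},\pt{2^{k-4},3,5},\pt{k,k})$, $k\geqslant5$;
\item[(12)] $(2\cdot T,S,8,4;\pt{2^4},\pt{2^4},\pt{2^4},\pt{3,5})$;
\item[(13)] $((n-3)\cdot T,S,4,n;\pt{2,2},\ldots,\pt{2,2},\pt{1,3})$, $n\geqslant3$.
\end{enumerate}
\end{thm}

Observe that (8) is a reordering of (11) with $k=4$. In this section we prove that the listed data are exceptional. This is known from~\cite{EKS,PP1,Zh,Pako,BP}, but layouts allow a brief common treatment.

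\paragraph{Shared and private edges}
Suppose that a dessin realizes one of (1)--(11). Call an edge \emph{shared} if it lies between the two regions, and \emph{private} to a region if it has that region on both sides. Each vertex meets an even number of shared edges. If this number is always at most $2$, the shared edges form $c\geqslant1$ disjoint circuits, through $m$ white vertices, say. Cutting along them divides the surface into two connected pieces, whose genera add up to $g+1-c$. So $c\leqslant2$, and breaking the private edges into stubs leaves a layout. In this situation:
\begin{itemize}
\item A region of length $s$ has $s-m$ private edges, and this number is even if the black valences are $\omega$;
\item If $c=1$, one of the pieces is a disc (both are, if $g=0$), and the private edges in a disc form trees hanging from the circuit;
\item If $c=2$, each circuit has a stub on each side, since the boundary of a region is connected.
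\end{itemize}

\paragraph{Genus zero}
Here the dessin has as many edges as vertices. So it has exactly one circuit, which consists of the shared edges. In (2) the dessin is this circuit, so the two lengths agree. In (3) it is the circuit with one path attached, so they differ. In (4) and (5) $m$ is odd and at most $2$, so $m=1$. Then a white vertex of valence at least $k+1$ is free, and the region around it has length at least $1+2(k+1)$, which is too large. Likewise in (1) we have $m=2$ and a region of length at least $2+6$. In (6) we have $m=1$. Counting private edges by their black ends, a region has length congruent to $1+x$ modulo $h$ with $0\leqslant x\leqslant h-2$, so its length is not a multiple of $h$.

\paragraph{Genus one}
In (7), (9) and (10) the valences are at most $3$, so the shared edges do form disjoint circuits.

In (7), if $c=2$ then $m=2$, and the region of length $2$ has no private edge, which is impossible. If $c=1$ the disc has no private edge, as there are no leaves, so again $m=2$. The four stubs then alternate on the other side, and joining two of them cuts off a region of length $1$.

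In (9) $m$ is odd, so $m\leqslant3$. But $c=2$ requires $m\geqslant4$, while for $c=1$ the absence of leaves gives $m\in\{5,7\}$.

In (10) $m$ is even, so $m\leqslant4$. If $c=1$ the disc has at least $4$ private edges. There being only one leaf, they form a path, which would contain a white vertex of valence $2$. If $c=2$ then $m=4$, and each side has four private edges and two white stubs on the circuits. So the free white vertices of each side have total valence $2$, whereas their valences are $1$ and $3$.

Now take (11) with $k\geqslant4$, which includes (8). Private edges exist, because there are odd valences, and both regions have some, because the lengths are equal. Following them through the $2$-valent vertices, we see that the private edges of each region have at least two ends at the vertices of valences $3$ and $5$. The private edges at the $3$-valent vertex all belong to one region. So the $5$-valent vertex meets at least two private edges, hence at most two shared ones, and the shared edges form disjoint circuits. If $c=1$ the disc would contain a leaf. If $c=2$ one circuit avoids the $5$-valent vertex and has at most one stub. Both are impossible.

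\paragraph{More than three branching points}
Let $\theta_1,\ldots,\theta_4$ realize (12). The orbits of $\langle\theta_3,\theta_4\rangle$ have even size and are unions of cycles of $\theta_4$, so this group is transitive. Thus $\theta_1\theta_2,\theta_3,\theta_4$ define a connected cover, and by~(\ref{RH}) the type $\pi$ of $\theta_1\theta_2$ has $v(\pi)\geqslant4$. A graph with all valences $2$ is a union of circuits, so the entries of $\pi$ come in equal pairs. Hence $\pi$ is $\pt{2^4}$, $\pt{1^2,3^2}$ or $\pt{4,4}$, and we have realized (2), (5) or (8), a contradiction.

For (13), as noted in~\cite{EKS}, the permutations of type $\pt{2,2}$ lie in the Klein subgroup of $\Sym_4$, which contains no $3$-cycle.

\section{Realization with three branching points}\label{three:sec}

\begin{thm}\label{three:thm}
A candidate branch datum $\calD=(g\cdot T,S,d,3;\lambda,\mu,\pt{s,t})$ other than items (1)--(11) is realizable.
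\end{thm}

We assume $s\leqslant t$. Let $a_1\geqslant a_2\geqslant\ldots$ be the entries of $\lambda$ and $b_1\geqslant b_2\geqslant\ldots$ those of $\mu$; the same letters denote the corresponding black and white vertices. Let $p$ and $q$ be the numbers of black and of white non-leaves, and let $L$ be the number of white leaves. By~(\ref{RH3}),
\begin{equation}\label{Y:eq}
Y:=\sum_{i=1}^q(b_i-2)=d-2q-L=\ell(\lambda)-q+2g.
\end{equation}
In all our layouts the vertices on the circuits are $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$. We write $N=s-m$ and $N'=t-m$, so $N\leqslant N'$. The labels (a)--(d) refer to Proposition~\ref{layout:prop}.

\paragraph{The basic layout}
In this paragraph we suppose $q\leqslant\min(p,s)$ and take $m=q$, so that the only free white vertices are the leaves. A \emph{black distribution} is a choice of sides for the stubs of $a_1,\ldots,a_q$ and for the free black vertices that makes exactly $N$ black stubs inner.

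\begin{lemma}\label{black:lem}
A black distribution exists, except possibly if $\lambda=\omega$ and $s-q$ is odd, or if $q=1$ and $\lambda=\pt{h^k}$ is uniform with $h$ dividing $s$.
\end{lemma}

\begin{proof}
List a $1$ for each of the $X=\sum_{i\leqslant q}(a_i-2)$ black stubs on the circuits, followed by the free black valences in increasing order. The total is $N+N'$, and we need a sublist with sum $N$. By induction, all sums from $0$ to the total occur provided each term exceeds the sum of the preceding ones by at most $1$.

This is clear if no black vertex is free. It holds if the entries of $\lambda$ are not all equal, because then the first free valence is at most $a_1-1\leqslant X+1$ and the others are at most $a_1\leqslant X+2$. It also holds if $\lambda=\pt{h^k}$ with $h\geqslant3$ and $q\geqslant2$, because then $X\geqslant2(h-2)\geqslant h-1$. In the remaining cases $\lambda=\pt{h^k}$ is uniform, with $h=2$ or $q=1$. Then $X=h-2$, and every $N\not\equiv-1\pmod h$ occurs.
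\end{proof}

\begin{prop}\label{basic:prop}
Suppose that there is a black distribution, with $u$ inner free vertices. If $g\geqslant1$, suppose also that some vertex is free. Assume one of the following:
\begin{itemize}
\item[(i)] $g=0$, or $L\geqslant1$, or $N-u$ is even;
\item[(ii)] $b_1\leqslant4$, or $b_1=5$ and $Y\geqslant5$.
\end{itemize}
Then $\calD$ is realized by a dessin in which $b_1,\ldots,b_q$ are incident to both regions.
\end{prop}

\begin{proof}
Condition (d) holds, since for $g=0$ a layout without free vertices has no stubs. Let $u'$ be the number of outer free black vertices, and put $K=N-u\geqslant0$ and $K'=N'-u'\geqslant0$. By~(\ref{Y:eq}),
$$Y=u+u'+2g,\qquad K+K'=L+2g.$$
Take any integer $\delta$ with $0\leqslant\delta\leqslant K$ and $0\leqslant2g-\delta\leqslant K'$. Make inner $u+\delta$ of the $Y$ white stubs on the circuits and $K-\delta$ of the $L$ white leaves. Then (a) holds, and $\delta$ is the number appearing in (b).

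We can choose $\delta$ even if $\lfloor K/2\rfloor+\lfloor K'/2\rfloor\geqslant g$, which is the case under (i). We then use one circuit. A side with a free black vertex has a white stub on the circuit, and a side without one has all its black stubs on the circuit. So (c) holds.

Suppose now that (i) fails and (ii) holds. Then $L=0$, $g\geqslant1$, $\delta=K$ is odd, and we need two circuits $C_1,C_2$. Some black vertex is free, so $N+N'=Y\geqslant3$, whence $N'\geqslant2$; also $N\geqslant K\geqslant1$. If $b_1\leqslant4$, let the white vertices of $C_1$ be one or two vertices carrying two stubs in total. If $b_1=5$, let $b_1$ be the only white vertex of $C_1$. In both cases $C_2$ has at least one white stub, and at least two if $N\geqslant2$. So we can choose the $N$ inner white stubs in such a way that $C_1$ has an inner and an outer one, and $C_2$ has an outer one and, if $N\geqslant2$, an inner one. If $N=1$ then $u=0$, so the inner black stub belongs to one of $a_1,\ldots,a_q$, and we put that vertex on $C_2$. Now (c) holds.
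\end{proof}

\begin{cor}\label{split:cor}
If $g\geqslant1$, $b_1\geqslant5$ and $q<\min(p,s)$, then $\calD$ is realizable, except possibly if $\lambda=\omega$ and $s-q$ is even.
\end{cor}

\begin{proof}
Replace $b_1$ by the three entries $b_1-3,2,1$. The new datum has genus $g-1$, a white leaf, and $q+1\geqslant2$ white non-leaves. By Lemma~\ref{black:lem} and Proposition~\ref{basic:prop}(i), it is realized with the first two new vertices incident to both regions. All three are then incident to the region of the new leaf, and Lemma~\ref{fusion:lem} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three:thm}]
Exchanging the colours if necessary, we assume that $p\geqslant q$, and that if $p=q$ there are at least as many white leaves as black ones. We postpone to Case 5 the situation
\begin{equation}\label{tight:eq}
g\geqslant1,\qquad \ell(\lambda)=\ell(\mu)=q\leqslant s,
\end{equation}
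in which the basic layout has stubs but no free vertex. In Cases 1 to 4 we assume that~(\ref{tight:eq}) fails.

\Case{1} $s\leqslant q$.
Take one circuit with $m=s$, and make everything outer. Conditions (a) and (b) hold with $\delta=0$. If no vertex is free then $g=0$ and there are no stubs, so (c) and (d) hold. If some vertex is free, only (c) can fail, and only if $a_1=b_1=2$. Then~(\ref{RH3}) forces $g=0$ and $\lambda=\mu=\omega$, with $s<d/2$. This is item (2).

\Case{2} $s>q$ and $\lambda\neq\omega$.
If there is a black distribution, Proposition~\ref{basic:prop} applies unless $g\geqslant1$, $L=0$ and $b_1\geqslant5$. In that event $p>q$, since $p=q$ and $L=0$ would give~(\ref{tight:eq}), so Corollary~\ref{split:cor} applies.

If there is no black distribution, then $q=1$ and $\lambda=\pt{h^k}$ with $k\geqslant2$ and $h$ dividing $s$. By~(\ref{Y:eq}), $b_1=k+1+2g$. For $g=0$ this is item (6), and for $g\geqslant1$ Corollary~\ref{split:cor} applies.

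\medskip

In the next two cases $\lambda=\omega$, so $p=d/2\geqslant s$, and~(\ref{RH3}) and~(\ref{Y:eq}) give
$$d/2=q+L+2g,\qquad Y=L+4g.$$

\Case{3} $\lambda=\omega$ and $s-q$ is positive and even.
There is a black distribution, with $u=N/2$. Proposition~\ref{basic:prop} applies unless $g\geqslant1$, $L=0$, $N/2$ is odd, and either $b_1\geqslant6$, or $b_1=5$ and $Y=4$.

If $b_1\geqslant6$, replace $b_1$ by $b_1-4,2,2$. This raises $q$ by $2$ and lowers both $g$ and $N/2$ by $1$, leaving $2(g-1)$ free vertices. So Proposition~\ref{basic:prop}(i) applies to the new datum, and Lemma~\ref{fusion:lem} realizes $\calD$.

If $b_1=5$ and $Y=4$, then $g=1$, $\mu=\pt{2^{q-2},3,5}$ and $N=N'=2$. This is item (8) or (11).

\Case{4} $\lambda=\omega$ and $s-q$ is positive and odd.
By Corollary~\ref{split:cor} we may assume that $g=0$ or $b_1\leqslant4$. If $q=1$, then $b_1-2=L+4g$ forces $g=0$, and we have item (6) with $h=2$.

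For $q\geqslant2$ take $m=q-1$, so that $b_q$ is free and (d) holds. Put $w=b_q-2$, $N=2e$ and $N'=2e'$. The circuits carry $L+4g-w$ stubs, all white, and the number of free black vertices is
$$e+e'=L+2g+1,\qquad\text{with }1\leqslant e\leqslant e'.$$
We claim that $\calD$ is realizable if $e$ or $e'$ can be written as
\begin{equation}\label{split:eq}
l+2j\quad\text{with}\quad 0\leqslant l\leqslant L,\quad 0\leqslant j\leqslant g,\quad (L-l)+4(g-j)>w.
\end{equation}
Indeed, use one circuit, and give the corresponding side $l+2j$ free black vertices, $l$ leaves, and $l+4j$ stubs of the circuit. For that side (a) and (b) hold with $\delta=2j$. The last inequality says that a stub of the circuit remains for the other side, so (c) holds.

\smallskip\noindent\emph{Suppose $g=0$.}
If~(\ref{split:eq}) fails for $e$, then $L-w\leqslant e\leqslant(L+1)/2$. Since $L=Y\geqslant qw$, we get $qw\leqslant L\leqslant2w+1$. These inequalities leave only the following possibilities:
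$$\begin{array}{c|c|c|c|c|c}
w&q&L&(e,e')&\mu&\text{item}\\ \hline
0&\geqslant2&1&(1,1)&\pt{1,2^{q-1},3}&(3)\\
\geqslant1&2&2w&(w,w+1)&\pt{1^{2w},w+2,w+2}&(5)\\
\geqslant1&2&2w+1&(w+1,w+1)&\pt{1^{2w+1},w+2,w+3}&(4)\\
1&3&3&(2,2)&\pt{1^3,3^3}&(1)
\end{array}$$

For $g\geqslant1$ we have $w\leqslant2$, so the last inequality in~(\ref{split:eq}) holds whenever $j<g$.

\smallskip\noindent\emph{Suppose $g\geqslant1$ and $L\geqslant1$.}
The numbers $l+2j$ with $j<g$ cover all the integers from $0$ to $L+2g-2$. Since $e\leqslant(L+2g+1)/2$, they include $e$ unless $L=g=1$ and $e=e'=2$. In that event $l=0$ and $j=1$ will do if $w=0$. If $w\geqslant1$, then $s=t$, and $Y=5$ shows that $\mu$ is $\pt{1,3^5}$, $\pt{1,3,4^2}$ or $\pt{1,3^3,4}$. The first gives item (10).

\smallskip\noindent\emph{Suppose $g\geqslant1$ and $L=0$.}
One of $e,e'$ is even, and it equals $2j$ with $j<g$ unless $e=1$. So let $e=1$, that is, $s=q+1$. If $4g-w\geqslant4$, then, since no vertex on a circuit has more than two stubs, we can form two circuits with at least two stubs each. Make inner one stub of each circuit and one free black vertex. Then (a)--(c) hold with $\delta=1$. Otherwise $g=1$, $w\geqslant1$ and $Y=4$, so $\mu$ is $\pt{4,4}$, $\pt{3^4}$ or $\pt{3^2,4}$. The first two give items (8) and (9).

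\smallskip

Three data are left, namely those in which $(\mu,\pt{s,t})$ is
$$(\pt{3^2,4},\pt{4,6}),\qquad(\pt{1,3,4^2},\pt{6,6}),\qquad(\pt{1,3^3,4},\pt{7,7}).$$
Put $\alpha=(2,6)(3,7)(4,8)(9,10)\,\alpha'$ and $\beta=(1,2,3,4)(7,8,10)\,\beta'$, where respectively
{\small
$$\begin{array}{l|l|l}
\alpha'&\beta'&\beta\alpha\\ \hline
(1,5)&(5,6,9)&(1,6,3,8)(2,9,7,4,10,5)\\
(1,5)(11,12)&(5,11,6,9)&(1,11,12,6,3,8)(2,9,7,4,10,5)\\
(1,11)(5,13)(12,14)&(5,6,9)(11,12,13)&(1,12,14,13,6,3,8)(2,9,7,4,10,5,11)
\end{array}$$}%
In each row the cycle $(3,7)$ of $\alpha$ links the two cycles of $\beta\alpha$, so the action is transitive and the datum is realized.

\Case{5} Condition~(\ref{tight:eq}) holds.
Take $m=q$. There are no free vertices, there are $2g=N+N'$ stubs of each colour, and $\delta=N$. We must choose $N$ inner stubs of each colour so that (c) holds and neither side is alternating. The two colours now play symmetric roles.

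\smallskip\noindent\emph{Suppose $N=0$.}
We need one circuit along which the stubs do not alternate. This is automatic if some valence is at least $4$. Otherwise $\lambda=\mu=\pt{2^{q-2g},3^{2g}}$. If $q>2g$, put a white $2$-valent vertex between two black $3$-valent ones. If $q=2g=2$, we have item (7). If $q=2g\geqslant4$, take instead $m=q-1$ and two circuits, and make inner only a black stub of the first and a white stub of the second. Then there are free vertices, and (a)--(d) hold with $\delta=1$.

\smallskip\noindent\emph{Suppose $N$ is even and positive.}
Take one circuit and list all the stubs cyclically along it. If they alternate, select four consecutive ones. If not, select two consecutive black ones and two consecutive white ones; both pairs exist because the colours are equally numerous. Make the two selected black stubs inner and the two selected white stubs outer, and extend this in any way that satisfies (a). Each side then has two consecutive stubs of the same colour.

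\smallskip\noindent\emph{Suppose $N$ is odd.}
If $q=1$ then $\mu=\pt d$, and Corollary~\ref{oneregion:cor} applied to $\lambda$ and $\pt{s,t}$ realizes $\calD$. For $q\geqslant2$ we use two circuits $C_1,C_2$. It suffices that on each side $C_1$ have different numbers of black and white stubs. For then the same is true of $C_2$, and (c) and (d) follow.

If $a_2,b_2\geqslant3$, let $C_1$ pass through $a_1$ and $b_1$ only, so that both circuits have stubs of both colours. Since $0<N<2g$, the number of inner black stubs of $C_1$ can be given two consecutive values, and independently so can the number of its inner white stubs. Their difference thus takes at least three values, and each side forbids only one.

Otherwise, by symmetry, $b_2=2$, so all the white stubs belong to $b_1$. Put $b_1$ on $C_2$. If $a_1\geqslant4$, let $a_1$ be the only black vertex of $C_1$. If $a_1=3$ then also $a_2=3$, and for $q\geqslant3$ we let $a_1,a_2$ be the black vertices of $C_1$. In both cases $C_1$ has no white stubs and at least two black ones, and we give it a stub on each side. There remains $q=2$, $\lambda=\pt{3,3}$, $\mu=\pt{2,4}$, $s=3$, which is item (7).
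\end{proof}

\section{Realization with four or more branching points}\label{more:sec}

The following statement finishes the proof of Theorem~\ref{main:thm}.

\begin{thm}
An exceptional candidate branch datum $\calD=(g\cdot T,S,d,n;\pi_1,\ldots,\pi_n)$ with $\ell(\pi_n)=2$ and $n\geqslant4$ is item (12) or (13).
\end{thm}

\begin{proof}
Every datum obtained by merging two of $\pi_1,\ldots,\pi_{n-1}$ is exceptional. By Theorem~\ref{three:thm} and induction on $n$, it is listed in Theorem~\ref{main:thm}.

\Case{1} $d=4$.
Each listed datum of degree $4$ consists of one $\pt{1,3}$ and some copies of $\pt{2,2}$. Any given $\pi_i$ is left untouched by some merging, so $\calD$ consists of copies of $\pt{2,2}$ and, say, $j$ copies of $\pt{1,3}$. By Proposition~\ref{product:prop} and parity, two copies of $\pt{2,2}$ merge to $\pt{2,2}$, and the other pairs merge to $\pt{1,3}$. If $\pt{2,2}$ occurs among $\pi_1,\ldots,\pi_{n-1}$, merging it with another partition preserves $j$, so $j=1$ and $\calD$ is item (13). Otherwise $j\geqslant3$, and merging leaves at least two copies of $\pt{1,3}$, a contradiction.

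\Case{2} $d\neq4$.
Merging never produces the partition $\omega$, so it cannot lead to item (12). Hence $n=4$. We read off from the list that, when one of items (1)--(11) with $d\neq4$ is ordered so that its last partition has length $2$:
\begin{itemize}
\item[(A)] Neither of the first two partitions is $\pt d$ or $\pt{1,d-1}$;
\item[(B)] At least one of the first two partitions is uniform.
\end{itemize}
By (A), any two of $\pi_1,\pi_2,\pi_3$ are both $\omega$ or satisfy $v(\pi_i)+v(\pi_j)\leqslant d-2$. Suppose that at most one of the three is $\omega$. A uniform partition has $v\geqslant d/2$, so at most one is uniform, and we may assume that $\pi_3$ is not. Merging $\pi_1$ and $\pi_2$ then contradicts (B).

So we may assume $\pi_1=\pi_2=\omega$, with $d\geqslant6$. The triple $\pt{d/2,d/2},\pi_3,\pi_4$ is listed and has at least two partitions of length $2$. It is therefore item (8), item (7), or item (6) with $k=2$. In the first case $\calD$ is item (12). In the second $\pi_3\neq\omega$ and $v(\pi_2)+v(\pi_3)=7>d-2$, which we have excluded. In the third $\pi_3=\pt{1^{d-3},3}$ and $\pi_4=\pt{d/2,d/2}$. The permutation
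$$(1,3,5)\cdot(1,2)(3,4)\cdots(d-1,d)$$
shows that $\pt{2^{d/2-3},6}$ is a product of $\pi_2$ and $\pi_3$. Together with $\pi_1$ and $\pi_4$ it forms a candidate branch datum of genus $1$ all of whose entries are even. This is none of items (7)--(11), so it is realizable by Theorem~\ref{three:thm}. Then $\calD$ is realizable too, a contradiction.
\end{proof}

\end{document}
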